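\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{A Short Proof of Global Existence for\\ 2D Viscoelasticity with Small Strain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Lei's global existence theorem for the
two-dimensional rotation-strain model of incompressible Hookean
viscoelasticity. The vorticity and the curl of the elastic force
combine into a scalar which solves a damped transport equation. The
global bound follows from the energy law, the $L^2$ estimate for this
scalar and the $H^1$ estimate for the heat equation. The proof covers
the plane and the torus, and gives Lei's bound, with its dependence on
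the viscosity, under a weaker smallness condition.
\end{abstract}

\section{Introduction}

An incompressible viscoelastic material is described by its velocity
$u$, its pressure $p$ and its deformation tensor $F$. Write
$\dot f=f_t+u\cdot\nabla f$, $(\nabla u)_{ij}=\partial_ju_i$ and
$(\nabla\cdot B)_i=\partial_jB_{ij}$. For a Hookean material with
viscosity $\mu>0$ the equations of motion are
\begin{equation}\label{hooke}
\nabla\cdot u=0,\qquad
\dot u+\nabla p=\mu\Delta u+\nabla\cdot(FF^T),\qquad
\dot F=\nabla u\,F.
\end{equation}
Global solutions with $F$ near the identity were found by Lin, Liu and
Zhang \cite{LinLZ} and by Lei and Zhou \cite{LeiZ} in two dimensions,
and by Chen and Zhang \cite{CZ} and Lei, Liu and Zhou \cite{LLZ} in two
and three dimensions.

In the plane one can separate strain from rotation by writing
\[
F=(I+V)e^{\theta A},\qquad A=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
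\]
with $I+V$ symmetric and positive definite. Following earlier work with
Liu and Zhou \cite{LLZ07}, Lei \cite{Lei1} derived from \eqref{hooke}
the rotation-strain model
\begin{equation}\label{model}
\begin{cases}
\nabla\cdot u=0,\\
\dot u+\nabla p=\mu\Delta u+\nabla\cdot(2V+V^2),\\
\dot V=D(u)+\frac12(\nabla u\,V+V\nabla u^T)
 +\frac12(\omega_{12}-\gamma)(VA-AV),\\
\nabla^\perp\theta_t+u\cdot\nabla\nabla^\perp\theta
 =\frac12\Delta u
 -\begin{pmatrix}-\partial_2u\cdot\nabla\theta\\
 \partial_1u\cdot\nabla\theta\end{pmatrix}+\nabla^\perp\gamma.
\end{cases}
\end{equation}
Here $\nabla^\perp=A\nabla$, $D(u)=\frac12(\nabla u+\nabla u^T)$,
$\omega_{12}=\frac12(\partial_2u_1-\partial_1u_2)$ and
\[
\gamma=\frac{\omega_{12}\tr V-(\partial_ku_1V_{k2}-\partial_ku_2V_{k1})}
{2+\tr V}.
\]
He proved that \eqref{model} has a global solution when $u$, $V$ and
$\nabla\theta$ are initially small. His proof combines the energy law
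with further energy estimates of order zero and two, an estimate of the
pressure, and parabolic estimates for the fields
$\Delta u+2\mu^{-1}\nabla\cdot V$ and
$\Delta u+2\mu^{-1}\nabla^\perp\theta$. In \cite{Lei2} he removed the
second field by means of an identity for $\nabla\cdot\nabla\cdot V$ and
an additional lower order estimate. For \eqref{hooke} near the identity,
Hu and Wu \cite{HW} replaced the auxiliary field by a cross term. Each
of these arguments must first extract dissipation for the strain in
order to control its nonlinear terms.

The purpose of this paper is to prove the theorem of \cite{Lei1} by a
shorter route. Put
\begin{equation}\label{defs}
\tau=2V+V^2,\qquad \zeta=\nabla^\perp\cdot u,\qquad
z=\nabla^\perp\cdot(\nabla\cdot\tau),\qquad m=z-\zeta/\mu.
\end{equation}
We shall see that
\[
\dot m+\frac m\mu=-\frac{\zeta}{\mu^2}+N,\qquad
\zeta_t-\mu\Delta\zeta=m+\frac\zeta\mu-u\cdot\nabla\zeta,
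\]
where $N$ is quadratic. The energy law bounds $\zeta$ in $L^2_{t,x}$,
the first equation then bounds $m$, and the second bounds $\nabla\zeta$.
The strain is recovered from $z$ at each fixed time. Only two nonlinear
terms occur in these evolution estimates, $N$ and $u\cdot\nabla\zeta$,
and the viscous dissipation alone absorbs both. The pressure, the
function $\gamma$ and the angle $\theta$ do not enter them.

Several ingredients have precedents. The reduction to a heat equation
coupled with an ordinary differential equation is modelled on the
transformation of Andrews \cite{Andrews} and Pego \cite{Pego} in
one-dimensional viscoelasticity. The same cancellation of the viscous
term underlies the effective velocity of Bresch and Desjardins
\cite{BD}. The good unknown of Elgindi and Rousset \cite{ER} and the
effective viscous fluxes of \cite{HL,WXYY} are related, but pair $\zeta$
with $\Delta^{-1}z$ rather than with $z$. Zhu \cite{Zhu} used
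$\tau=FF^T-I$ as the unknown, and pointed out its relevance to Lei's
theorem, in a three-dimensional argument with time weights. See
\cite{CH,Zhai} for results in Besov spaces, and the introduction of
\cite{WXYY} for the two-dimensional counterpart of \cite{Zhu} due to
Chen and Zhu. The elliptic estimate in Lemma \ref{static} is a variant
of the Hodge decomposition step in \cite{Lei1,Lei2}.

Section 2 rewrites the model and states the theorem. Section 3 treats
the constraints, and Section 4 contains the global estimate.

\section{Reformulation of the Rotation-Strain Model}

Let $\Omega$ be $\mathbb R^2$ or a fixed flat two-dimensional torus, on
which $p$ is taken periodic. We write $\|\cdot\|$ for the norm of
$L^2(\Omega)$, and $C$ for constants depending only on $\Omega$. As is
customary for this system, a \emph{classical solution} on $[0,T)$ is a
solution in the $H^2$ class
\begin{equation}\label{class}
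u,V\in C([0,T);H^2),\quad \nabla u\in L^2_{\rm loc}([0,T);H^2),\quad
\nabla\theta\in C([0,T);H^1),
\end{equation}
with $I+V$ symmetric and positive definite.

Such a velocity has a flow $\Phi_t$ of measure-preserving $C^1$
diffeomorphisms, bi-Lipschitz locally uniformly in time. We use the
method of characteristics in its standard form: if
$f\in L^\infty_tL^2$ and $\dot f=g\in L^1_tL^2$ in the sense of
distributions, then $f\in C_tL^2$ and
\begin{equation}\label{transport}
f(t,\Phi_t)=f(0)+\int_0^tg(s,\Phi_s)\,ds,\qquad
\frac{d}{dt}\|f\|^2=2\int_\Omega g\cdot f\,dx.
\end{equation}

Set $S=I+V$ and $\rho=\gamma-\omega_{12}$. Every symmetric $2\times2$
matrix satisfies
\[
SA+AS=(\tr S)A,\qquad SAS=(\det S)A.
\]
The definition of $\gamma$ says that
$\nabla u\,S-S\nabla u^T=\rho(\tr S)A$, as one sees from the $(1,2)$
entries of these skew matrices. Hence the third equation of
\eqref{model} reads
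\begin{equation}\label{Seq}
\dot S=L,\qquad\text{where}\quad
L=\nabla u\,S-\rho SA=S\nabla u^T+\rho AS.
\end{equation}
The two forms of $L$ give $LS+SL=\nabla u\,S^2+S^2\nabla u^T$. The map
$X\mapsto XS+SX$ is injective because $S$ is positive definite. So
\eqref{Seq} is equivalent to
$\dot SS+S\dot S=\nabla u\,S^2+S^2\nabla u^T$. In terms of
$\tau=S^2-I$, the first three equations of \eqref{model} are therefore
equivalent to
\begin{equation}\label{OB}
\begin{cases}
\nabla\cdot u=0,\\
\dot u+\nabla p=\mu\Delta u+\nabla\cdot\tau,\\
\dot\tau=\nabla u\,(I+\tau)+(I+\tau)\nabla u^T.
\end{cases}
\end{equation}
Since $\nabla^\perp\omega_{12}=-\frac12\Delta u$, the fourth equation is
the result of applying $\nabla^\perp$ to $\dot\theta=\rho$. It is a
linear transport equation for $\nabla^\perp\theta$. By
\eqref{transport} and Gronwall's inequality, it has at most one solution
once $u$, $V$ and the initial value are given.

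The data $(u_0,V_0,\nabla\theta_0)$, with $V_0$ symmetric, are subject
to the constraints of \cite{Lei1}:
\begin{equation}\label{constraints}
\nabla\cdot u_0=0,\qquad \det(I+V_0)=1,\qquad
\nabla\cdot V_0=A(I+V_0)\nabla\theta_0.
\end{equation}

\begin{thm}\label{main}
There are constants $\varepsilon,K>0$, depending only on $\Omega$, with
the following property. Let $u_0,V_0\in H^2$ and $\nabla\theta_0\in H^1$
satisfy \eqref{constraints}, and suppose that
\begin{equation}\label{small}
\delta:=\|u_0\|_{H^2}^2+\|V_0\|_{H^2}^2\le\varepsilon\min(1,\mu^6).
\end{equation}
Then \eqref{model} has a unique global classical solution with these
data, and
\begin{multline}\label{bound}
\sup_{t\ge0}\Big(\|u\|_{H^2}^2+\|V\|_{H^2}^2
 +\frac1{\mu^2}\|\nabla\theta\|^2\Big)\\
+\int_0^\infty\Big(\mu\|\nabla u\|_{H^2}^2+\frac1\mu\|\nabla^2V\|^2
 +\frac1\mu\|\nabla^2\theta\|^2\Big)dt\le K(1+\mu^{-4})\delta.
\end{multline}
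\end{thm}

\begin{rem}
This contains \cite[Theorem 2.2]{Lei1}, whose hypothesis is
\[
\|u_0\|_{H^2}^2+\|V_0\|_{H^2}^2+\|\nabla\theta_0\|_{H^1}^2
<\frac{\mu^8}{M(1+\mu^{10})},
\]
with $C_0$ and $M>2C_0^3$ large and independent of $\mu$. Indeed, take
$C_0\ge\max(1,3K,\varepsilon^{-1})$. Since
$\mu^8/(1+\mu^{10})\le\min(1,\mu^6)$, condition \eqref{small} holds. By
\eqref{bound} and the triangle inequality, at every time,
\begin{align*}
&\|u\|_{H^2}^2+\|V\|_{H^2}^2+\|\Delta u+\tfrac1\mu\nabla^\perp\theta\|^2\\
&\quad+\mu\int_0^\infty\Big[\|\nabla u\|_{H^2}^2
 +\|\nabla(\Delta u+\tfrac1\mu\nabla^\perp\theta)\|^2
 +\|\nabla(\Delta u+\tfrac1\mu\nabla\cdot V)\|^2\Big]dt\\
&\le5K(1+\mu^{-4})\delta\le\frac{\mu^4(1+\mu^4)}{C_0^2(1+\mu^{10})},
\end{align*}
which is the conclusion stated there.
\end{rem}

The local theory of \eqref{OB} is well known (compare \cite{CM}), and
its proof is omitted in \cite{Lei1}. We include one for completeness.

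\begin{lem}\label{local}
Let $u_0,\tau_0\in H^2$, with $\nabla\cdot u_0=0$ and $\tau_0$
symmetric. Then \eqref{OB} has a unique maximal solution with $\tau$
symmetric, $u,\tau\in C([0,T^*);H^2)$ and
$\nabla u\in L^2_{\rm loc}([0,T^*);H^2)$. If $T^*<\infty$, then
$(u,\tau)$ is unbounded in $H^2$.
\end{lem}

\begin{proof}
Apply the Leray projection to the momentum equation, and truncate both
equations and the data to frequencies $|\xi|\le n$. This gives an
ordinary differential equation in $L^2$ which keeps $\tau$ symmetric.
The space $H^2$ is an algebra, and
$\|[\partial^\alpha,u\cdot\nabla]f\|\le C\|\nabla u\|_{H^2}\|f\|_{H^2}$
for $|\alpha|\le2$. Hence $Y=\|u\|_{H^2}^2+\|\tau\|_{H^2}^2$ satisfies
\[
Y'+2\mu\|\nabla u\|_{H^2}^2\le C(Y^{1/2}+Y)\|\nabla u\|_{H^2}.
\]
This bounds $Y$ and $\int\|\nabla u\|_{H^2}^2dt$, uniformly in $n$, for
a time depending only on $\mu$ and a bound for $Y(0)$. The time
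derivatives are then bounded in $L^2_tH^1$, so a subsequence converges
in $C_tH^1_{\rm loc}$ to a solution with the same bounds. From
$u\in L^2_tH^3$ and $u_t\in L^2_tH^1$ we get $u\in C_tH^2$. Applying
\eqref{transport} to $\partial^\alpha\tau$, $|\alpha|\le2$, gives
$\tau\in C_tH^2$.

If $(v,\sigma)$ is the difference of two solutions $(u,\tau)$ and
$(\tilde u,\tilde\tau)$, then $Z=\|v\|^2+\|\sigma\|^2$ satisfies
\[
Z'+2\mu\|\nabla v\|^2\le C\|\nabla u\|_{L^\infty}Z
 +C(1+\|\tilde\tau\|_{H^2})\|v\|_{H^1}\|\sigma\|.
\]
Young's and Gronwall's inequalities give uniqueness. The last assertion
follows from the lower bound on the existence time.
\end{proof}

\section{Structural Identities of the System}

The constraints are propagated by Cauchy's formula for the deformation
tensor. The identities below are those of
\cite[Lemmas 3.1 and 3.3]{Lei1} in substance, and their interpretation
through $\det F=1$ and $\nabla\cdot F^T=0$ is also pointed out there.

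\begin{lem}\label{kinematic}
Let $u_0,V_0\in H^2$ and $\nabla\theta_0\in H^1$ satisfy
\eqref{constraints}, with $I+V_0$ positive definite. Let $(u,\tau)$ be
the solution of Lemma \ref{local} with $\tau_0=2V_0+V_0^2$. Then
\eqref{model} has a unique classical solution $(u,V,\nabla\theta)$ on
$[0,T^*)$. It satisfies $\tau=2V+V^2$ and
\begin{equation}\label{identities}
\det(I+V)=1,\qquad (I+V)\nabla\cdot V=\nabla^\perp\theta.
\end{equation}
\end{lem}

\begin{proof}
In the periodic case we lift everything to the plane, so $\theta_0$
itself need not be periodic. Define $F$ by
\[
F(t,\Phi_t)=\nabla\Phi_t\,F_0,\qquad F_0=(I+V_0)e^{\theta_0A}.
\]
Then $\dot F=\nabla u\,F$ and $\det F=1$. Along trajectories, $FF^T$ and
$I+\tau$ solve the same linear equation with the same data, so they are
equal. Thus $I+\tau$ has a positive definite square root $S=I+V$ with
determinant one, namely $S=(2I+\tau)/\sqrt{4+\tr\tau}$, where
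$\tr\tau\ge0$. In particular $V\in C_tH^2$, and \eqref{Seq} holds by the
equivalence in Section 2.

Define $\theta$ by integrating $\dot\theta=\rho$ along trajectories,
starting from $\theta_0$. On compact time intervals
$\rho\in L^2_tH^1$, so $\nabla\theta\in L^\infty_tL^2$. By \eqref{Seq},
the material derivative of $Se^{\theta A}$ is
$(L+\rho SA)e^{\theta A}=\nabla u\,Se^{\theta A}$. Hence
$F=Se^{\theta A}$, and the product rule gives
\[
\nabla\cdot F^T=e^{-\theta A}(\nabla\cdot V-AS\nabla\theta).
\]
By \eqref{constraints}, the columns of $F_0$ are therefore divergence
free. So is each column $f$ of $F$, because for every test function
$\varphi$,
\[
\int f(t)\cdot\nabla\varphi\,dx
=\int f(0)\cdot\nabla(\varphi\circ\Phi_t)\,dx=0.
\]
Thus $\nabla\cdot V=AS\nabla\theta$. Multiplying by $S$ and using
$SAS=A$ gives \eqref{identities}, which also shows that
$\nabla\theta\in C_tH^1$.

Finally, any classical solution with these data gives a solution of
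\eqref{OB} in the class of Lemma \ref{local}. This determines $u$ and
$\tau$, then $V$, and then $\nabla\theta$.
\end{proof}

The next lemma concerns a fixed time. Its first inequality shows that
the energy law already controls $V$ in $L^2$, so the separate estimate
used for this purpose in \cite{Lei1,Lei2} is not needed.

\begin{lem}\label{static}
Let $V\in H^2$ satisfy \eqref{identities}, with $I+V$ symmetric and
positive definite, and define $\tau$ and $z$ by \eqref{defs}. Then
\begin{equation}\label{trace}
|V|^2\le\tr\tau\le2|V|^2.
\end{equation}
If $\|V\|_{L^\infty}$ is below a constant depending only on $\Omega$,
then also
\begin{equation}\label{elliptic}
\|\nabla^2V\|\le C\|z\|,\qquad \|\nabla\theta\|\le C\|\nabla V\|,\qquad
\|\nabla^2\theta\|\le C\|\nabla^2V\|.
\end{equation}
\end{lem}

\begin{proof}
Since $\det(I+V)=1$, we have $\tr V=-\det V$, and the eigenvalues of $V$
are $a$ and $-b$ with $a,b\ge0$. Then $|V|^2=a^2+b^2$ and
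$\tr\tau=|V|^2-2\det V=(a+b)^2$, which proves \eqref{trace}.

In the basis $\xi/|\xi|$, $A\xi/|\xi|$, the symmetric matrix
$\widehat V(\xi)$ is determined by its first column and its trace.
Plancherel's theorem therefore gives
\[
\|\nabla^2V\|\le C\big(\|\nabla\cdot\nabla\cdot V\|
 +\|\nabla^\perp\cdot\nabla\cdot V\|+\|\Delta\tr V\|\big).
\]
By \eqref{identities} and the definition of $z$,
\begin{gather*}
\nabla\cdot\nabla\cdot V=-\nabla\cdot(V\nabla\cdot V),\qquad
\Delta\tr V=-\Delta\det V,\\
2\nabla^\perp\cdot\nabla\cdot V=z-\nabla^\perp\cdot\nabla\cdot(V^2).
\end{gather*}
Apart from $z$, the right sides are bounded pointwise by
$C(|V||\nabla^2V|+|\nabla V|^2)$. The Gagliardo--Nirenberg inequality
$\|\nabla V\|_{L^4}^2\le C\|V\|_{L^\infty}\|\nabla^2V\|$ now yields
\[
\|\nabla^2V\|\le C\|z\|+C\|V\|_{L^\infty}\|\nabla^2V\|,
\]
and the last term can be absorbed. The bounds for $\theta$ follow from
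\eqref{identities} and the same inequality.
\end{proof}

\section{Proof of Theorem \ref{main}}

For small $\varepsilon$ the matrix $I+V_0$ is positive definite, so
Lemma \ref{kinematic} provides a unique solution on $[0,T^*)$. Put
\[
E(t)=\|u\|_{H^2}^2+\|V\|_{H^2}^2,\qquad \kappa=(1+\mu^{-4})\delta.
\]
Consider an interval $[0,T]\subset[0,T^*)$ on which
\begin{equation}\label{boot}
E\le\eta\min(1,\mu^2),
\end{equation}
where $\eta\le1$ is a small constant depending only on $\Omega$. On this
interval \eqref{elliptic} holds and $\|\tau\|_{H^2}^2\le CE$. We use the
notation \eqref{defs}. Since $\nabla\cdot u=0$, we have
$\|\nabla^{k+1}u\|=\|\nabla^k\zeta\|$ and
$\|\nabla u\|_{H^2}^2\le2(\|\zeta\|^2+\|\Delta\zeta\|^2)$.

\bigskip
\noindent\textbf{Step 1. The Energy Law.}
\medskip

By \eqref{OB}, the material derivative of $\tr\tau$ is $2\tau:\nabla u$,
while
\[
\frac d{dt}\|u\|^2+2\mu\|\zeta\|^2=-2\int_\Omega\tau:\nabla u\,dx.
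\]
The function $\tr\tau$ is integrable by \eqref{trace}, and the flow
preserves measure. Hence
$\|u\|^2+\int_\Omega\tr\tau\,dx+2\mu\int_0^t\|\zeta\|^2ds$ is constant in
time, and \eqref{trace} gives
\begin{equation}\label{energy}
\|u\|^2+\|V\|^2+2\mu\int_0^t\|\zeta\|^2ds\le2\delta.
\end{equation}

\bigskip
\noindent\textbf{Step 2. Damping of $m$.}
\medskip

Apply $\nabla^\perp\cdot$ to the momentum equation of \eqref{OB}, and
$\nabla^\perp\cdot\nabla\cdot$ to the equation for $\tau$. Since
$\nabla\cdot(\nabla u+\nabla u^T)=\Delta u$, we obtain
\begin{equation}\label{pair}
\dot\zeta=\mu\Delta\zeta+z,\qquad \dot z=\Delta\zeta+N,
\end{equation}
where
\[
N=\nabla^\perp\cdot\nabla\cdot(\nabla u\,\tau+\tau\nabla u^T)
 -[\nabla^\perp\cdot\nabla\cdot,\;u\cdot\nabla]\tau.
\]
Each term of $N$ has the form $\nabla^3u\,\tau$, $\nabla^2u\,\nabla\tau$
or $\nabla u\,\nabla^2\tau$. The embeddings $H^2\subset L^\infty$ and
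$H^1\subset L^4$ therefore give
\begin{equation}\label{nonlinear}
\|N\|^2+\|u\cdot\nabla\zeta\|^2\le CE\|\nabla u\|_{H^2}^2.
\end{equation}
In the equation for $m=z-\zeta/\mu$, the two terms containing
$\Delta\zeta$ cancel:
\[
\dot m=N-\frac z\mu=-\frac m\mu-\frac\zeta{\mu^2}+N.
\]
By \eqref{transport} and Young's inequality,
\begin{equation}\label{mest}
\frac d{dt}\|m\|^2+\frac1\mu\|m\|^2
\le\frac2{\mu^3}\|\zeta\|^2+2\mu\|N\|^2.
\end{equation}

\bigskip
\noindent\textbf{Step 3. The Heat Equation for the Vorticity.}
\medskip

The first equation in \eqref{pair} is
$\zeta_t-\mu\Delta\zeta=m+\zeta/\mu-u\cdot\nabla\zeta$, and all its terms
lie in $L^2_tL^2$. Testing it with $-\Delta\zeta$ gives
\begin{equation}\label{heat}
\frac d{dt}\|\nabla\zeta\|^2+\mu\|\Delta\zeta\|^2
\le\frac3\mu\|m\|^2+\frac3{\mu^3}\|\zeta\|^2
 +\frac3\mu\|u\cdot\nabla\zeta\|^2.
\end{equation}
Add four times \eqref{mest} to \eqref{heat}. By \eqref{nonlinear} and
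\eqref{boot}, the two nonlinear terms contribute at most
\[
C(\mu+\mu^{-1})E\|\nabla u\|_{H^2}^2
\le C\eta\mu\|\nabla u\|_{H^2}^2
\le\frac\mu2\big(\|\zeta\|^2+\|\Delta\zeta\|^2\big),
\]
provided $\eta$ is small. We fix such an $\eta$ and obtain
\[
\frac d{dt}\big(4\|m\|^2+\|\nabla\zeta\|^2\big)
+\frac1\mu\|m\|^2+\frac\mu2\|\Delta\zeta\|^2
\le\Big(\frac{11}{\mu^4}+\frac12\Big)\mu\|\zeta\|^2.
\]
The time integral of the right side is controlled by \eqref{energy}.
Initially
$4\|m\|^2+\|\nabla\zeta\|^2\le C(1+\mu^{-2})\delta\le C\kappa$. Thus
\begin{equation}\label{top}
\|m\|^2+\|\nabla^2u\|^2
+\int_0^t\Big(\frac1\mu\|m\|^2+\mu\|\nabla u\|_{H^2}^2\Big)ds\le C\kappa.
\end{equation}

\bigskip
\noindent\textbf{Step 4. Recovery of the Strain and Conclusion.}
\medskip

By \eqref{elliptic} and $z=m+\zeta/\mu$,
\begin{equation}\label{recover}
\|\nabla^2V\|^2+\|\nabla^2\theta\|^2
\le C\big(\|m\|^2+\mu^{-2}\|\nabla u\|^2\big).
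\end{equation}
Divide by $\mu$, integrate in time, and use \eqref{energy} and
\eqref{top}. This gives
\[
\frac1\mu\int_0^t\big(\|\nabla^2V\|^2+\|\nabla^2\theta\|^2\big)ds\le C\kappa.
\]
For the bounds at a fixed time we use the interpolation inequality
\[
\mu^{-2}\|\nabla f\|^2\le\mu^{-4}\|f\|^2+\|\nabla^2f\|^2.
\]
With $f=u$, it combines with \eqref{energy}, \eqref{top} and
\eqref{recover} to give $\|\nabla^2V\|^2\le C\kappa$, and hence
$E\le C\kappa$. With $f=V$, it then gives
$\mu^{-2}\|\nabla\theta\|^2\le C\kappa$ by \eqref{elliptic}. We have
proved \eqref{bound} with $[0,\infty)$ replaced by $[0,T]$, for a
constant $K\ge1$ independent of $\mu$ and $T$.

Now take $\varepsilon=\eta/(4K)$. Since
$(1+\mu^{-4})\min(1,\mu^6)\le2\min(1,\mu^2)$, assumption \eqref{small}
implies
\[
E(0)\le K\kappa\le\tfrac12\eta\min(1,\mu^2).
\]
So \eqref{boot} holds strictly at $t=0$, and on any interval $[0,T]$
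where it holds, it holds with $\eta/2$ in place of $\eta$. As $E$ is
continuous, \eqref{boot} is valid on all of $[0,T^*)$. Then $(u,\tau)$
is bounded in $H^2$, and $T^*=\infty$ by Lemma \ref{local}. Letting
$T\to\infty$ gives \eqref{bound}. Uniqueness is part of Lemma
\ref{kinematic}. \qed

\end{document}
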